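\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{A short proof of multiple convergence for flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Potts's theorem that polynomial multiple ergodic averages for a flow converge in $L^2$. If the averages of a real function diverge, then their alternating sums along some lacunary sequence of scales grow linearly. We prove a van der Corput inequality for such sums, and Bergelson's induction then shows that for a multiple correlation they grow sublinearly. Norm convergence follows by doubling the number of variables. The argument uses no ergodic theorem, no decomposition of functions, and no passage to a factor or an extension.
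\end{abstract}

\section{Introduction.}\label{sec1}

\subsection{Multiple convergence for flows.}\label{sec1.1}
Multiple ergodic averages were introduced in Furstenberg's proof of Szemer\'edi's theorem \cite{F}. Their convergence is usually proved by first isolating a structured part of the functions being averaged. In this paper we bypass that step, and obtain an elementary proof of the main result of \cite{P}:

\begin{theorem}[Potts, \cite{P}]\label{main}
Suppose that $\{T_t\}_{t\in\R}$ is a measure preserving flow on a Lebesgue space $(X,\X,\mu)$, that $p_1,\ldots,p_k\colon\R^d\to\R$ are polynomials, and that $f_1,\ldots,f_k\in L^\infty(\mu)$. Then the averages
\begin{equation}\label{maineq}
\frac{1}{R_1\cdots R_d}\int_0^{R_1}\!\!\cdots\int_0^{R_d}\ \prod_{i=1}^k f_i\circ T_{p_i(\bfs)}\,d\bfs
\end{equation}
have a limit in $L^2(\mu)$ as $\min(R_1,\ldots,R_d)\to\infty$.
\end{theorem}

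In discrete time, convergence for a single transformation was proved in \cite{HK,Z} for linear iterates and in \cite{HK2,L} for polynomial iterates. The proof in \cite{P} follows the same route, through the Host--Kra factors and equidistribution on nilmanifolds. Bergelson, Leibman and Moreira \cite{BLM} deduced Theorem \ref{main} from discrete time results, and Austin \cite{A1} treated commuting flows with $d=1$ by means of sated extensions.

The shortest earlier proofs known to us use the method of Walsh \cite{W}, who extended Tao's theorem on commuting transformations \cite{T1} to polynomial averages in nilpotent groups. The form of this method given by Zorin-Kranich \cite{ZK1} applies to flows. It rests on a Hahn--Banach decomposition into structured and random parts and an induction on rates of metastability. Other versions of it use nonstandard analysis \cite{T2}, couplings \cite{A2}, or a two-index Cauchy condition and weak-$*$ compactness \cite{Liu}. None of these tools is needed here.

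\subsection{Alternating sums.}\label{sec1.2}
A \term{box} is a set $B=[0,R_1]\times\cdots\times[0,R_d]$ with positive sides $R_1,\ldots,R_d$. A sequence of boxes $B_1,B_2,\ldots$ is \term{lacunary} if each side of $B_{j+1}$ is at least twice the corresponding side of $B_j$. Let $m$ be Lebesgue measure. For a continuous function $F$ on $\R^d$, with values in $\R$ or in a Hilbert space, we set
\[
A_BF=\frac1{m(B)}\int_B F(\bfs)\,d\bfs
\qquad\text{and}\qquad
S_nF=\sum_{j=1}^n(-1)^jA_{B_j}F .
\]
A \term{correlation} with $k$ factors is a function on $\R^d$ of the form
\begin{equation}\label{corr}
c(\bfs)=\int\prod_{i=1}^k f_i\circ T_{p_i(\bfs)}\,d\mu ,
\end{equation}
where the $p_i$ are polynomials and the $f_i$ are real-valued with $\norm{f_i}_\infty\le1$. Trivially $\abs{S_nc}\le n$. Theorem \ref{main} is a quick consequence of the following improvement:

\begin{theorem}\label{alt}
For all $b,k\in\N$ there exists $\delta>0$ with the following property. If $c$ is a correlation on $\R^d$ with at most $k$ factors, given by polynomials of degree at most $b$, then along every lacunary sequence of boxes
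\begin{equation}\label{bound}
\abs{S_nc}\le 4d\,n^{1-\delta}\qquad\text{for all }n\in\N .
\end{equation}
\end{theorem}

Several ideas in the proof come from earlier work. The use of van der Corput's lemma in Hilbert space and the induction on weights are due to Bergelson \cite{B}; the weights in several variables are those of \cite{L,P}. From Walsh \cite[\S3]{W} we take the observation that when a short average meets a much longer one, translating the long variable by the short one produces averages of lower complexity, which must then be controlled uniformly. Sums of nearly orthogonal vectors attached to different scales appear in \cite[\S2]{W}, following Gowers \cite{G}. Estimates that are sublinear in the number of scales are known for multilinear singular integrals \cite{T3,ZK2}, where Durcik, Kova\v c and Thiele \cite{DKT} obtained a power saving by repeated use of the Cauchy--Schwarz inequality. For linear averages of commuting transformations, related methods give norm-variation estimates \cite{DDRST} that are much more precise than \eqref{bound}.

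What appears to be new is to run the induction on the scalar quantity $S_nc$. As $S_n$ is linear, a uniform bound for it survives averaging over translations. Each inductive step then consists of expanding one square.

\subsection{Guide to the paper.}\label{sec1.3}
Section \ref{sec2} fixes conventions. In Section \ref{sec3} we prove a van der Corput inequality for alternating sums and deduce Theorem \ref{alt}. In Section \ref{sec4} we show that the averages of every correlation converge, and we derive Theorem \ref{main} by applying this to a correlation in $2d$ variables.

\section{Background.}\label{sec2}

\subsection{The setting.}\label{sec2.1}
The measure $\mu$ is a probability measure. A \term{measure preserving flow} is a jointly measurable action of $\R$ on $X$ that preserves $\mu$; it need not be ergodic. We write $T_tf=f\circ T_t$, so that
\begin{equation}\label{rules}
T_sT_t=T_{s+t},\qquad T_t(fg)=T_tf\cdot T_tg,\qquad \int T_tf\,d\mu=\int f\,d\mu .
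\end{equation}
Since \eqref{maineq} is multilinear, we may assume throughout that the $f_i$ are real-valued and that $\norm{f_i}_\infty\le1$. Inner products of functions on $X$ are taken in $L^2(\mu)$.

It is standard that $t\mapsto T_tf$ is continuous from $\R$ to $L^2(\mu)$ for each $f\in L^2(\mu)$ (see \cite{AK}). Hence $\bfs\mapsto\prod_iT_{p_i(\bfs)}f_i$ is a continuous map into the unit ball of $L^2(\mu)$. Continuity serves only to make sense of the integrals below and to interchange them.

\subsection{Weights.}\label{sec2.2}
The \term{leading form} of a non-constant polynomial is its homogeneous part of highest degree. For every $\bfu\in\R^d$, the polynomials $p(\bfs)$ and $p(\bfs+\bfu)$ in the variable $\bfs$ have the same leading form.

Fix $b\in\N$, and consider a finite family of polynomials of degree at most $b$, with constants and repetitions allowed. Its \term{weight} is the vector $\omega=(\omega_1,\ldots,\omega_b)$, where $\omega_e$ counts the distinct leading forms of its members of degree $e$. Thus for $b=2$ the family $(1,\,t,\,t^2,\,t^2+t,\,2t^2)$ has weight $(1,2)$. We write $\omega'<\omega$ if $\omega'_e<\omega_e$ at the largest index $e$ where the two vectors differ. This lexicographic order is a well-ordering. Families with at most $k$ members have only finitely many possible weights, since every entry is at most $k$.

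\section{Alternating sums grow sublinearly.}\label{sec3}
Throughout this section $B_1,B_2,\ldots$ is a lacunary sequence of boxes in $\R^d$, and $A_j$ stands for $A_{B_j}$.

\subsection{A van der Corput inequality.}\label{sec3.1}
We first bound the alternating sums of a vector-valued function by those of its autocorrelations.

\begin{lemma}\label{vdc}
Let $F$ be a continuous map from $\R^d$ to the closed unit ball of a real Hilbert space, and put $c_\bfu(\bfs)=\ip{F(\bfs),F(\bfs+\bfu)}$. Then for all $n\in\N$,
\[
\norm{S_nF}^2\le(4d+1)\,n+2\sum_{i=1}^{n-1}\ \sup_{\bfu\in\R^d}\abs{S_ic_\bfu}.
\]
\end{lemma}

\begin{proof}
Let $1\le j\le i$ and $\bfs\in B_j$. Each coordinate of $\bfs$ is at most $2^{j-i-1}$ times the corresponding side of $B_{i+1}$. The symmetric difference of $B_{i+1}$ and $B_{i+1}+\bfs$ therefore has measure at most $d\,2^{j-i}\,m(B_{i+1})$, and so
\[
\norm{A_{i+1}F-\frac1{m(B_{i+1})}\int_{B_{i+1}}F(\bfs+\bfu)\,d\bfu}\le d\,2^{j-i}.
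\]
Taking the inner product with $F(\bfs)$ and averaging over $\bfs\in B_j$ gives
\[
\abs{\ip{A_jF,A_{i+1}F}-\frac1{m(B_{i+1})}\int_{B_{i+1}}A_jc_\bfu\,d\bfu}\le d\,2^{j-i}.
\]
Multiply the expression inside the absolute value by $(-1)^j$ and sum over $j=1,\ldots,i$. The errors add up to less than $2d$, whence
\[
\abs{\ip{S_iF,A_{i+1}F}}\le\sup_{\bfu}\abs{S_ic_\bfu}+2d .
\]
Now $S_{i+1}F=S_iF\pm A_{i+1}F$ and $\norm{A_{i+1}F}\le1$. Expanding the square,
\[
\norm{S_{i+1}F}^2\le\norm{S_iF}^2+2\sup_{\bfu}\abs{S_ic_\bfu}+4d+1 .
\]
As $\norm{S_1F}\le1$, the lemma follows by summing over $i=1,\ldots,n-1$.
\end{proof}

\begin{remark}
It would not be enough to know that the averages of each $c_\bfu$ converge. For $d=1$ and $F(s)=\exp(\sqrt{-1}\,\log(1+\abs{s}))\in\mathbb C\cong\R^2$, every $c_u(s)$ tends to $1$ as $s\to\infty$, yet the averages of $F$ diverge. This is why we prove a bound that is uniform over correlations.
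\end{remark}

\subsection{Proof of Theorem \ref{alt}.}\label{sec3.2}

\begin{proof}[Proof of Theorem \ref{alt}]
Fix $b$. We prove the following statement by induction on the weight $\omega$:
\begin{quote}
For every $k$ there exists $\delta(\omega,k)\in(0,1]$ such that \eqref{bound} holds, with $\delta=\delta(\omega,k)$, for every correlation given by a family of at most $k$ polynomials having weight $\omega$.
\end{quote}
The theorem follows by taking the minimum over the finitely many weights with entries at most $k$.

If $\omega=0$, then all the polynomials are constant, and so is the correlation $c$. Hence $\abs{S_nc}\le1$, and we take $\delta(0,k)=1$.

Suppose that $\omega\neq0$ and that the statement holds for all smaller weights. Let $c$ be a correlation \eqref{corr} of weight $\omega$ with at most $k$ factors. Let $I$ be the set of indices $i$ for which $p_i$ is non-constant, and put
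\[
F(\bfs)=\prod_{i\in I}T_{p_i(\bfs)}f_i .
\]
The product $g$ of the remaining factors does not depend on $\bfs$, and $\norm{g}_\infty\le1$ (an empty product is $1$). As $c(\bfs)=\ip{F(\bfs),g}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\abs{S_nc}\le\norm{S_nF}.
\end{equation}

Among the $p_i$ with $i\in I$, choose one of least degree. Call it $q$, and let $e\ge1$ be its degree and $\ell$ its leading form. By \eqref{rules}, for every $\bfu\in\R^d$,
\[
c_\bfu(\bfs)=\ip{F(\bfs),F(\bfs+\bfu)}
=\int\prod_{i\in I}T_{p_i(\bfs)-q(\bfs)}f_i\cdot T_{p_i(\bfs+\bfu)-q(\bfs)}f_i\ d\mu .
\]
This is a correlation in the variable $\bfs$ with at most $2k$ factors. To find its weight $\omega'$, let $\ell_i$ be the leading form of $p_i$. The two polynomials $p_i(\bfs)-q(\bfs)$ and $p_i(\bfs+\bfu)-q(\bfs)$ both have
\begin{itemize}
\item leading form $\ell_i$, if $\deg p_i>e$;
\item leading form $\ell_i-\ell$, if $\deg p_i=e$ and $\ell_i\neq\ell$;
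\item degree less than $e$, if $\ell_i=\ell$.
\end{itemize}
Thus $\omega'$ agrees with $\omega$ at all indices above $e$, and $\omega'_e=\omega_e-1$. In particular $\omega'<\omega$ for every $\bfu$.

Let $\eta\in(0,1]$ be the minimum of $\delta(\omega',2k)$ over the finitely many $\omega'<\omega$ with entries at most $2k$. It depends only on $\omega$ and $k$. By the inductive hypothesis, $\abs{S_ic_\bfu}\le4d\,i^{1-\eta}$ for all $i$ and all $\bfu$. Combining this with \eqref{cs} and Lemma \ref{vdc},
\[
\abs{S_nc}^2\le(4d+1)\,n+8d\,n^{2-\eta}\le(12d+1)\,n^{2-\eta}\le16d^2\,n^{2-\eta}.
\]
The statement therefore holds with $\delta(\omega,k)=\eta/2$.
\end{proof}

\section{Convergence of the averages.}\label{sec4}
We write $B\to\infty$ to mean that the shortest side of the box $B$ tends to infinity.

\subsection{Correlations have a mean.}\label{sec4.1}

\begin{corollary}\label{mean}
For every $d\in\N$ and every correlation $c$ on $\R^d$, the averages $A_Bc$ converge as $B\to\infty$.
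\end{corollary}

\begin{proof}
The averages are bounded. If they do not converge, there are numbers $\alpha<\beta$ such that each of the inequalities $A_Bc\le\alpha$ and $A_Bc\ge\beta$ holds for boxes whose shortest side is arbitrarily long. Choosing one box at a time, we obtain a lacunary sequence with $A_{B_j}c\le\alpha$ for odd $j$ and $A_{B_j}c\ge\beta$ for even $j$. Then $S_{2n}c\ge(\beta-\alpha)\,n$ for all $n$, contradicting Theorem \ref{alt}.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{sec4.2}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F(\bfs)=\prod_{i=1}^kT_{p_i(\bfs)}f_i$, so that \eqref{maineq} is $A_BF$. The function
\[
c(\bfs,\bfs')=\ip{F(\bfs),F(\bfs')}=\int\prod_{i=1}^kT_{p_i(\bfs)}f_i\cdot T_{p_i(\bfs')}f_i\ d\mu
\]
is a correlation on $\R^{2d}$ with $2k$ factors, and $\ip{A_BF,A_{B'}F}=A_{B\times B'}\,c$ for all boxes $B,B'\subset\R^d$. By Corollary \ref{mean} in dimension $2d$, these inner products tend to a single limit $L$ as $B\to\infty$ and $B'\to\infty$ independently. Therefore
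\[
\norm{A_BF-A_{B'}F}^2=A_{B\times B}\,c-2A_{B\times B'}\,c+A_{B'\times B'}\,c\ \longrightarrow\ L-2L+L=0 .
\]
The averages are Cauchy in $L^2(\mu)$, and so they converge.
\end{proof}

\begin{remark}
Apart from continuity, we used only the identities \eqref{rules}. The proof thus applies without change to an action of $\R^r$ and polynomials $p_i\colon\R^d\to\R^r$, the leading forms now being vector-valued. It also applies to an action of $\Z^r$ and polynomials $p_i\colon\Z^d\to\Z^r$, with sums over the boxes $\prod_l\{1,\ldots,N_l\}$ in place of integrals. This recovers the convergence theorems of \cite{A1} and \cite{T1} and, for averages over boxes, the commutative case of \cite{W}.
\end{remark}

\begin{remark}
Like Walsh's method, the argument does not identify the limit. It does not replace the structure theory used in \cite{P} to describe the limit and to prove the recurrence results of that paper.
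\end{remark}

\end{document}
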